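\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\E{\mathbf{E}}
\newcommand\Pp{\mathbf{P}}
\newcommand\supp{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}\allowdisplaybreaks

\title{\Large\bfseries Compact support of solutions to stochastic heat equations for nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine when a nonnegative solution to $\partial_tX=LX+\sigma(X)\dot W$ on the real line has compact support, where $L$ is the fractional Laplacian of order $\alpha\in(1,2)$ or a more general symmetric jump generator. Under mild assumptions on $\sigma$, the support at a fixed time is almost surely compact if $\int_0^1\sigma(z)^{-2}dz<\infty$, and almost surely empty or the whole line otherwise. We also decide when there are exceptional times. The proof uses a space-time version of the nonlocal Keller-Osserman supersolution.

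\medskip\noindent
60H15, 35R11, 60J68
\end{abstract}

\section{Introduction}

The stochastic heat equation
\[
\partial_tX=\Delta X+\sigma(X)\dot W\quad\text{in }(0,\infty)\times\R,
\]
where $\dot W$ is space-time white noise and $\sigma(0)=0$, models the density of a population whose members diffuse and branch at the rate $\sigma(X)^2/X$. If the noise is strong near zero, it removes the thin tails created by the heat flow, and a nonnegative solution that starts with compact support keeps it. For $\sigma(z)=z^\gamma$ this compact support property was proved by Iscoe \cite{Is} when $\gamma=1/2$, by Shiga \cite{Sh} when $\gamma\le1/2$, and by Mueller and Perkins \cite{MP} when $\gamma<1$. It fails when $\gamma\ge1$, by a theorem of Mueller \cite{Mu}. Other second order operators are treated in \cite{Kr} and \cite{HKY}. Iscoe's proof rests on the solution of $u''=u^2$ that blows up at both ends of an interval, that is, on a large solution in the sense of Keller \cite{Ke} and Osserman \cite{Os}.

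Much less is known when the individuals move by jumps. The equation is then
\begin{equation}\label{eq:spde}
\partial_tX=LX+\sigma(X)\dot W\quad\text{in }(0,\infty)\times\R,
\end{equation}
where $L$ generates a symmetric pure jump L\'evy process. The main example is $L=-(-\Delta)^{\alpha/2}$ with $\alpha\in(1,2)$, the range in which white noise allows function-valued solutions. Mass now arrives in every interval at a positive rate, and the question is whether the noise can remove it fast enough.

For $\sigma(z)=\sqrt z$ the solution is the density of a superprocess, see \cite{KS}. Perkins \cite{Pe1} showed that the support of the stable superprocess at a fixed time is almost surely empty or the whole space, see also \cite{EP}. This is called instantaneous propagation. He conjectured that the support is nevertheless compact and nonempty at some exceptional times. After partial results in \cite{Tr} and \cite{HM1}, Hong and Mytnik \cite{HM2} recently proved this for every $\alpha\in(0,2)$, with a set of times of Hausdorff dimension one. These results concern a process with the branching property, which is lost when $\sigma(z)^2/z$ is not constant. For Lipschitz $\sigma$, solutions of the fractional equation are strictly positive, see Chen and Kim \cite{CK}.

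The closest work to ours is by Hughes and Ortgiese \cite{HO}. They study the analogue of \eqref{eq:spde} on the lattice $\Z^d$, and prove that for H\"older exponents below $1/2$ the support is finite at almost every time. They also discuss nonlocal equations on the line. There $L$ is unbounded, and the mass in an interval does not determine its own quadratic variation. To our knowledge, the compact support problem for \eqref{eq:spde} has remained open, even for the fractional Laplacian and $\sigma(z)=z^\gamma$.

We solve this problem for every $\alpha\in(1,2)$ and for general coefficients. The deciding condition does not depend on $L$ and reads
\begin{equation}\label{eq:KO}
\int_0^1\frac{dz}{\sigma(z)^2}<\infty .
\end{equation}
Assume \eqref{eq:L} and \eqref{eq:S} below, and let $X$ be any nonnegative solution with a bounded, continuous and integrable initial value. Theorems \ref{thm:compact}, \ref{thm:exceptional} and \ref{thm:full} show that before extinction there are exactly three regimes.
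\begin{enumerate}
\item[(a)] If \eqref{eq:KO} holds, then at every fixed $t>0$ the support is almost surely compact. It is still the whole line on a dense set of times.
\item[(b)] If \eqref{eq:KO} fails and $\lim_{z\downarrow0}\sigma(z)^2/z>0$, then at every fixed $t>0$ the support is almost surely the whole line. It is compact on a set of times that has dimension one in every time interval.
\item[(c)] If $\lim_{z\downarrow0}\sigma(z)^2/z=0$, then almost surely the support is the whole line at all positive times.
\end{enumerate}
For $\sigma(z)=z^\gamma$ the regimes are $0<\gamma<1/2$, $\gamma=1/2$ and $1/2<\gamma\le1$. For $\sigma(z)^2=z\log^p(1/z)$ near zero they are $p>1$, $0\le p\le1$ and $p<0$. In the stable case, (b) with $\sigma(z)=\sqrt z$ is due to \cite{Pe1} and \cite{HM2}, and (c) with Lipschitz $\sigma$ follows from \cite{CK}. The integral in \eqref{eq:KO} is the one of Engelbert and Schmidt \cite{ES} for one-dimensional stochastic equations. The range $\gamma<1/2$ also appears in the nonuniqueness theorem of Burdzy, Mueller and Perkins \cite{BMP} for the local equation with immigration.

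Our method comes from the construction of large solutions to $Lu=f(u)$ by Chowdhury, Vondra\v cek and Wagner \cite{CVW}, which builds on the work of Abatangelo \cite{Ab}. Their barrier is $\psi(V(\delta))$, where $\psi$ is the blow-up solution of an ordinary differential equation, $V$ is the renewal function and $\delta$ is the distance to the boundary. They split the jumps at the scale $\delta$, and their Keller-Osserman condition is a quantitative form of the integrability of the barrier. We use the space-time barrier $\psi(\tau+V(\delta)^4)$, which blows up outside an interval as the remaining time $\tau$ tends to zero. Condition \eqref{eq:KO} turns out to be the integrability of $\psi$.

Two difficulties are specific to the stochastic problem. The barrier is a supersolution only up to an error that is singular at the boundary, and the strength of the absorption depends on the size of $X$. We handle both with a second barrier $g$ of the same form. As long as $\int gX$ is small, the error is small and the absorption is strong. Moreover, $\int gX$ is a supermartingale under the exponential weight generated by the first barrier. Exponential functionals were used for the local equation in \cite{Is} and \cite{Sh}, and the idea of bounding the quadratic variation from below through H\"older continuity is taken from Krylov \cite{Kr}. No uniqueness, duality or Markov property is needed.

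Section 2 contains the assumptions and the basic properties of solutions. In Section 3 we construct the two barriers and prove a stochastic comparison principle. Section 4 establishes compactness of the support, at fixed and at exceptional times. The converse statements are proved in Section 5, where we also treat the lattice equation.

We write $\mu(\xi)=\int\xi\,d\mu$ and identify a density with the measure it defines. The symbol $\lesssim$ stands for an inequality up to a multiplicative constant. The norm $\|\cdot\|_{C^\beta}$ is the sum of the supremum norm and the $\beta$-H\"older seminorm, both taken over all of $\R$.

\section{Preliminaries}

Let $\nu$ be a symmetric L\'evy measure on $\R^d$. The corresponding generator and characteristic exponent are
\[
L\xi(x)=\frac12\int\big(\xi(x+y)+\xi(x-y)-2\xi(x)\big)\,\nu(dy),\qquad
\Psi(\theta)=\int(1-\cos\theta\cdot y)\,\nu(dy).
\]
Whenever we deal with \eqref{eq:spde}, we take $d=1$ and assume that
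\begin{equation}\label{eq:L}
\liminf_{|\theta|\to\infty}|\theta|^{-\alpha}\Psi(\theta)>0\quad\text{for some }\alpha\in(1,2).
\end{equation}
This covers the subordinate Laplacians $-\phi(-\Delta)$, where $\phi$ is a Bernstein function without drift whose lower scaling index at infinity exceeds $1/2$. Under \eqref{eq:L} the semigroup $(P_t)$ of $L$ has a smooth density $p_t$.

The coefficient $\sigma:[0,\infty)\to[0,\infty)$ is continuous, and there are $\gamma\in(0,1]$ and $z_0>0$ such that
\begin{equation}\label{eq:S}
0<\sigma(z)\lesssim z^\gamma+z\ \text{ for }z>0,\qquad
b(z):=\frac{\sigma(z)^2}{z}\ \text{ is monotone on }(0,z_0).
\end{equation}
In particular, the limit $b(0+)\in[0,\infty]$ exists. We set $b(0)=0$.

Let $X_0\in C_b(\R)\cap L^1(\R)$ be nonnegative and deterministic. Consider any filtered probability space that satisfies the usual conditions and carries an $(\mathcal F_t)$-white noise $W$. A \emph{solution} to \eqref{eq:spde} is a nonnegative, adapted and jointly continuous random field $X_t(x)$ such that $\sup_{t\le t_1,\,x}\E X_t(x)^2<\infty$ for all $t_1>0$, and
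\begin{equation}\label{eq:mild}
X_t(x)=P_tX_0(x)+I_t(x),\qquad I_t(x)=\int_0^t\!\!\int p_{t-r}(x-y)\,\sigma(X_r(y))\,W(dr,dy).
\end{equation}
The integral is that of Walsh \cite{Wa}. For the fractional Laplacian, solutions are obtained in the usual way, as in \cite{Sh}, as limits in law of the nonnegative solutions of \cite{CK} with Lipschitz coefficients. Our results hold for every solution, however it is constructed.

We use the equation mostly through a martingale problem. A \emph{test function} is a function $\xi\in C^{1,2}([t_0,t_1]\times\R^d)$, $0\le t_0<t_1$, that does not depend on $x$ outside some ball. An adapted, weakly continuous process of finite measures $X$ satisfies (MP) with a predictable rate $\kappa_t(x)\ge0$ if, for every test function,
\begin{equation*}
M_t(\xi)=X_t(\xi_t)-X_{t_0}(\xi_{t_0})-\int_{t_0}^tX_r(\partial_r\xi_r+L\xi_r)\,dr \tag{MP}
\end{equation*}
is a continuous local martingale with $\langle M(\xi)\rangle_t=\int_{t_0}^tX_r(\kappa_r\xi_r^2)\,dr$. The next lemma uses standard tools. We include its proof because we need bounds that are uniform over the whole line.

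\begin{lemma}\label{lem:basic}
Let $X$ be a solution to \eqref{eq:spde}.
\begin{enumerate}
\item[(i)] There is $\beta\in(0,1)$ such that almost surely $\sup_{t_0\le t\le t_1}\|X_t\|_{C^\beta}<\infty$ for all $0<t_0<t_1$.
\item[(ii)] $X$ satisfies {\rm(MP)} with $\kappa_t(x)=b(X_t(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $t_1$, on which the constants may depend, and put $\varepsilon=(\alpha-1)/4$. We have $1+|\theta|^\alpha\lesssim1+\Psi(\theta)\lesssim1+\theta^2$. Let $p_s=0$ for $s\le0$. Plancherel's theorem gives $\|p_s\|_2^2\lesssim s^{-1/\alpha}$ for $0<s\le t_1$. For $0\le h\le t_1$ and $z\in\R$ it also gives
\begin{align}
\int_{-h}^{t_1}\|p_{s+h}(\cdot+z)-p_s\|_2^2\,ds
&=\frac1{2\pi}\int\Big(\int_0^he^{-2s\Psi}ds+|e^{-h\Psi+iz\theta}-1|^2\int_0^{t_1}e^{-2s\Psi}ds\Big)d\theta\nonumber\\
&\lesssim\int\frac{1\wedge\big((h+|z|)(1+\theta^2)\big)}{1+|\theta|^\alpha}\,d\theta\lesssim(h+|z|)^\varepsilon.\label{eq:kernel}
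\end{align}

The field $H=\sigma(X)/(1+X)$ is bounded and predictable, and $X$ solves \eqref{eq:mild} with the Lipschitz coefficient $z\mapsto H(1+z)$ in place of $\sigma$. That equation has only one solution with bounded second moments, and Picard iteration shows that all its moments are bounded on the strip $\Sigma=(0,t_1)\times\R$.

Fix $q>\max\{1/\gamma,8/\varepsilon\}$ and put $e(t,x)=\E X_t(x)^q$ and $k(t,x)=p_t(x)^2$. Note that $\sigma(z)^q\lesssim z+z^q$ and $\E X_t=P_tX_0$. By the Burkholder and Jensen inequalities,
\[
e\le e_0+c\,k*e,\qquad e_0=c\,\big((P_\cdot X_0)^q+k*P_\cdot X_0\big)\in L^1(\Sigma),
\]
where $*$ is convolution in space and time. The function $e$ is bounded, and $\|k^{*n}\|_{L^1(\Sigma)}\le c_1^n/\Gamma(1+n-n/\alpha)$. Iterating the inequality, we get $e\in L^1(\Sigma)$, and hence $\E\,\sigma(X)^q\in L^1(\Sigma)$. The same two inequalities, Fubini's theorem and \eqref{eq:kernel} now yield $\E\|I\|_{L^q(\Sigma)}^q<\infty$ and
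\[
\int_0^{t_1-h}\!\!\int\E|I_{t+h}(x+z)-I_t(x)|^q\,dx\,dt\lesssim(h+|z|)^{\varepsilon q/2}.
\]
Therefore $I\in W^{\varepsilon/4,q}(\Sigma)$ almost surely. On a rectangle in the plane, $W^{s,q}$ embeds in $C^{s-2/q}$ when $0<s<1$ and $sq>2$, see \cite[Theorem 8.2]{DPV}. Applying this on each $(0,t_1)\times(n,n+2)$, we see that $I$ is bounded and uniformly H\"older continuous on $\Sigma$, with exponent $\beta=\varepsilon/4-2/q$. Finally, $P_tX_0\le\|X_0\|_\infty$ and $|\partial_xP_tX_0|\le\|X_0\|_1\int|\theta|e^{-t_0\Psi(\theta)}d\theta$ for $t\ge t_0$.

(ii) For a test function with compact support we have
\[
P_{t-s}\xi_t=\xi_s+\int_s^tP_{r-s}(\partial_r\xi_r+L\xi_r)\,dr .
\]
Together with \eqref{eq:mild} and the stochastic Fubini theorem, this gives (MP) with the square integrable martingale $M(\xi)=\iint\xi\,\sigma(X)\,dW$. A general test function differs from one with compact support by a function of time, so it remains to treat $\xi=1$.

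Let $\chi\in C_c^\infty(\R)$ be even, nonincreasing on $[0,\infty)$ and equal to one near zero, and put $\chi_n=\chi(\cdot/n)$. Then $\chi_n\uparrow1$ and $\|L\chi_n\|_\infty\to0$. For $\xi=\chi_m-\chi_n$ with $m>n$, the process $X_t(\xi)+\int_0^tX_r((L\xi)^-)dr$ is a nonnegative submartingale. We apply Doob's inequality, use $\E X_r(1)=X_0(1)$, and let $m\to\infty$ to get
\[
\lambda\,\Pp\Big(\sup_{t\le t_1}X_t(1-\chi_n)>\lambda\Big)\le X_0(1-\chi_n)+t_1\|L\chi_n\|_\infty X_0(1),\qquad\lambda>0.
\]
By monotonicity in $n$, the supremum tends to zero almost surely. Hence $X$ is a continuous process of finite measures, and $M(\chi_n)\to X_\cdot(1)-X_0(1)$ uniformly on $[0,t_1]$. The brackets $\langle M(\chi_n)\rangle_{t_1}$ are then bounded in probability, so $\int_\Sigma\sigma(X)^2<\infty$ almost surely. It follows that $X_t(1)-X_0(1)=\int_0^t\int\sigma(X)\,dW$.
\end{proof}

In particular, the total mass is a nonnegative local martingale. Thus $X$ vanishes from the extinction time $\zeta=\inf\{t:X_t(1)=0\}\le\infty$ onwards.

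We now introduce the ingredients of the barrier, for any $d\ge1$ and any symmetric $\nu$. Let
\begin{equation}\label{eq:V}
V(r)=\Big(\frac1{r^2}+\int\frac{|y|^2}{r^2+|y|^2}\,\nu(dy)\Big)^{-1/2},\qquad r>0.
\end{equation}
This function replaces the renewal function of \cite{CVW}. In the stable case it is comparable to $r\wedge r^{\alpha/2}$. It is increasing, $V(\infty)=\infty$, and $V(r)/r$ is nonincreasing and at most one. Differentiating under the integral sign gives $r|(V^{-2})'|\le2V^{-2}$ and $r^2|(V^{-2})''|\le6V^{-2}$. Hence $G=V^4$ satisfies
\begin{equation}\label{eq:G}
G(r)\le r^4,\qquad0\le rG'(r)\le4G(r),\qquad r^2|G''(r)|\le36G(r),
\end{equation}
and its extension by zero to $r\le0$ belongs to $C^2(\R)$. For $R>0$ put
\[
\delta(x)=\frac{(R^2-|x|^2)^+}{2R},\qquad\rho(x)=G(\delta(x)).
\]
The function $\delta$ is $1$-Lipschitz and comparable to the distance to $B(0,R)^c$. The function $\rho$ belongs to $C_c^2(\R^d)$, is nonincreasing in $|x|$, and tends to infinity at each point as $R\to\infty$.

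By a \emph{profile} we mean a positive function $\psi\in C^2(0,\infty)$ such that
\begin{equation}\label{eq:profile}
\psi(0+)=\infty,\qquad\psi(\infty)=0,\qquad0\le-s\psi'(s)\le\psi(s),\qquad s^2|\psi''(s)|\le6\psi(s).
\end{equation}
Positive multiples of $s^{-1}$ and $s^{-1/2}$ are profiles.

\section{A Keller-Osserman condition for the noise coefficient}

Given a profile $\psi$ and $R>0$, our barrier is
\[
U_\tau(x)=\psi\big(\tau+\rho(x)\big),\qquad0<\tau\le1,\ x\in\R^d.
\]
It equals $\psi(\tau)$ outside $B(0,R)$. The profile has to be large, so that the noise produces enough absorption, and it has to be integrable at zero, so that long jumps can be controlled. We first determine when these requirements are compatible.

\begin{lemma}\label{lem:integrability}
Let $B:(0,\infty)\to(0,\infty)$ be nonincreasing and bounded away from zero. There is a profile with $\int_0^1\psi(s)\,ds<\infty$ and $B(s)\psi(s)\ge2/s$ for all $s>0$ if and only if
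\begin{equation}\label{eq:KOB}
\int_0^1\frac{ds}{sB(s)}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Necessity is clear. Assume \eqref{eq:KOB} and define
\[
\psi(s)=s^{-1/2}+4\int_0^\infty\frac{dr}{B(r)(s+r)^2}=s^{-1/2}+\frac4s\int_0^\infty\frac{dr}{B(sr)(1+r)^2}.
\]
The first expression shows that $\psi'<0$ and $0<s^2\psi''\le6\psi$. The second shows that $\psi(\infty)=0$ and that $s\psi(s)$ is nondecreasing. Thus $\psi$ is a profile. Keeping only $r>s$ in the first integral gives $\psi(s)\ge2/(sB(s))$. Finally,
\[
\int_0^1\psi(s)\,ds=2+4\int_0^\infty\frac{dr}{r(1+r)B(r)}<\infty.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:super}
There is a constant $C_0=C_0(d,\nu)>0$ such that, for every profile $\psi$ and every $R>0$, the functions $U_\tau$ and
\[
g_\tau(x)=e^{2C_0\sqrt\tau}\big(\tau+\rho(x)\big)^{-1/2}
\]
satisfy, in $(0,1]\times\R^d$,
\begin{equation}\label{eq:super}
(L-\partial_\tau)U_\tau\le\frac{U_\tau}{\tau+\rho}+C_0\psi(\tau)g_\tau,\qquad
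(L-\partial_\tau)g_\tau\le\frac{g_\tau}{2(\tau+\rho)}.
\end{equation}
\end{prop}

\begin{remark}
Wherever $\kappa U_\tau\ge2/(\tau+\rho)$, the first inequality says that $U$ is a supersolution to $\partial_\tau u=Lu-\frac12\kappa u^2$, up to the error $C_0\psi(\tau)g_\tau$. The second says that $g$ is a supersolution to the linearisation $\partial_\tau v=Lv-\kappa Uv$. The estimate \eqref{eq:LU} below is the counterpart of the bound $LU\lesssim U/V(\delta)^2$ in \cite[Section 3]{CVW}. The fourth power of $V$ is chosen so that the last factor in \eqref{eq:LU} is at most $\tau^{-1/2}$, which is integrable.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:super}]
In $B(0,R)$ we have $|\nabla\delta|\le1$ and $\|D^2\delta\|=1/R\le1/(2\delta)$. By \eqref{eq:G}, $|\nabla\rho|\lesssim\rho/\delta$ and $\|D^2\rho\|\lesssim\rho/\delta^2$ there. Put $\ell=\delta\vee\tau^{1/4}$. From \eqref{eq:profile}, $U_\tau\le\psi(\tau)$ and $\rho\le\delta^4$ we obtain
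\[
\|D^2U_\tau\|\lesssim\psi(\tau)\frac{\rho}{(\tau+\rho)\delta^2}\le\psi(\tau)\min\Big\{\frac1{\delta^2},\frac{\delta^2}\tau\Big\}\le\frac{\psi(\tau)}{\ell^2}.
\]
Outside $B(0,R)$ the Hessian vanishes. Since $\ell$ is $1$-Lipschitz, $\ell\ge\ell(x)/2$ on $B(x,\ell(x)/2)$. We use Taylor's formula for $|y|\le\ell(x)/2$ and the bound $0\le U_\tau\le\psi(\tau)$ for all other $y$. This gives
\[
|U_\tau(x+y)+U_\tau(x-y)-2U_\tau(x)|\lesssim\psi(\tau)\frac{|y|^2}{\ell(x)^2+|y|^2},
\]
and so $|LU_\tau|\lesssim\psi(\tau)V(\ell)^{-2}$ by \eqref{eq:V}. As $V(r)\ge V(1)r$ for $r\le1$, we have $V(\ell)^4\ge\max\{\rho,V(1)^4\tau\}$. Hence there is $C_0=C_0(d,\nu)$ with
\begin{equation}\label{eq:LU}
|LU_\tau|\le C_0\,\psi(\tau)\,(\tau+\rho)^{-1/2}.
\end{equation}
Since $-\partial_\tau U_\tau\le U_\tau/(\tau+\rho)$ by \eqref{eq:profile}, the first inequality in \eqref{eq:super} follows. For the profile $s^{-1/2}$, the bound \eqref{eq:LU} gives $Lg_\tau\le C_0\tau^{-1/2}g_\tau$. The second inequality follows, because
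\[
\partial_\tau g_\tau=C_0\tau^{-1/2}g_\tau-\frac{g_\tau}{2(\tau+\rho)}.\qedhere
\]
\end{proof}

Let $X$ satisfy (MP), let $t_0>0$, and let $T\ge t_0$ be a stopping time. We call a profile \emph{admissible on $[t_0,T)$} if almost surely, for all $r\in[t_0,T)$, $\tau\in(0,1]$ and $R>0$,
\begin{equation}\label{eq:adm}
X_r(g_\tau)\le1\quad\Longrightarrow\quad\kappa_rU_\tau\ge\frac2{\tau+\rho}\quad X_r\text{-a.e.}
\end{equation}
For a solution to \eqref{eq:spde} we use the stopping times
\[
T_K=\inf\{r\ge t_0:\|X_r\|_{C^\beta}>K\},\qquad K\ge1.
\]
By Lemma \ref{lem:basic}, they tend to infinity almost surely as $K\to\infty$.

\begin{lemma}\label{lem:adm}
Let $X$ be a solution to \eqref{eq:spde} and let $K\ge1$.
\begin{enumerate}
\item[(i)] If $b(0+)>0$, then $\psi(s)=A/s$ is admissible on $[t_0,T_K)$ for some constant $A>0$.
\item[(ii)] If \eqref{eq:KO} holds, then some profile with $\int_0^1\psi(s)\,ds<\infty$ is admissible on $[t_0,T_K)$.
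\end{enumerate}
\end{lemma}

\begin{proof}
Put $b_*(z)=\inf_{0<y\le z}b(y)$. If $b(0+)>0$, this nonincreasing function is positive, and (i) holds with $A=2/b_*(K)$.

Assume \eqref{eq:KO}. Then $b$ is unbounded near zero. By \eqref{eq:S} it is nonincreasing on $(0,z_0)$, and $b_*=b$ there. Let $r\in[t_0,T_K)$ and $X_r(g_\tau)\le1$. Take a point $x$ with $z=X_r(x)>0$, and put $s=\tau+\rho(x)$. Consider the interval of length $(z/2K)^{1/\beta}$ that starts at $x$ and points away from the origin. On this interval $X_r\ge z/2$ by H\"older continuity, and $g_\tau\ge s^{-1/2}$ because $\rho\le\rho(x)$. Therefore
\[
1\ge X_r(g_\tau)\ge s^{-1/2}\,\frac z2\Big(\frac z{2K}\Big)^{1/\beta}.
\]
This means that $z\le cs^\vartheta$, where $\vartheta=\beta/(2+2\beta)$ and $c=c(K,\beta)$. Since also $z\le K$, we get
\[
\kappa_r(x)=b(z)\ge B(s):=b_*(K\wedge cs^\vartheta).
\]
The function $B$ is nonincreasing and at least $b_*(K)$. For small $s_0$,
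\[
\int_0^{s_0}\frac{ds}{sB(s)}=\frac1\vartheta\int_0^{cs_0^\vartheta}\frac{dy}{yb(y)}=\frac1\vartheta\int_0^{cs_0^\vartheta}\frac{dy}{\sigma(y)^2}<\infty.
\]
The profile given by Lemma \ref{lem:integrability} satisfies $\kappa_r(x)U_\tau(x)\ge B(s)\psi(s)\ge2/s$.
\end{proof}

It remains to compare $X$ with the barrier. Let $X$ satisfy (MP) and let $\psi$ be admissible on $[t_0,T)$. Fix $R>0$ and numbers $a,h,t,\eta$ with
\[
0<a\le1,\qquad0<h\le t-t_0\le\tfrac12,\qquad0<\eta\le\tfrac12.
\]
For $r\in[t_0,t]$ put $\tau(r)=t+\eta-r\in(0,1]$, and define
\[
Y_r=X_r(U_{\tau(r)}),\qquad Z_r=X_r(g_{\tau(r)}),\qquad S=\inf\{r\in[t_0,t]:Z_r\ge a\}\wedge T\wedge t.
\]
Finally, let
\begin{equation}\label{eq:N}
N^t_r=\exp\Big(-Y_{r\wedge S}+\int_{t_0}^{r\wedge S}X_q\big((L-\partial_\tau)U_{\tau(q)}-\tfrac12\kappa_qU_{\tau(q)}^2\big)\,dq\Big),\qquad
\Xi_t=N^t_t\,1_{\{Z_S<a\}}.
\end{equation}
These formulas are pathwise, so $\Xi_t$ is jointly measurable in $t$ and $\omega$.

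\begin{lemma}\label{lem:comparison}
The process $(N_r^t)_{t_0\le r\le t}$ is a martingale, and
\begin{equation}\label{eq:Nbound}
N^t_r\le\exp\Big(-Y_{r\wedge S}+C_0a\int_{t+\eta-r}^{t+\eta-t_0}\psi(s)\,ds\Big).
\end{equation}
On the event $\{T\ge t\}$,
\begin{equation}\label{eq:Xi}
\Xi_t\le\exp\Big(-\psi(\eta)X_t(\{|x|>R\})+C_0a\int_\eta^1\psi(s)\,ds\Big).
\end{equation}
Moreover, $1-\varepsilon_R\le\E\,\Xi_t\le1$, where $\varepsilon_R$ does not depend on $t$ or $\eta$, and $\varepsilon_R\to0$ as $R\to\infty$ with $a$ and $h$ fixed.
\end{lemma}

\begin{proof}
Both $U_{\tau(r)}$ and $g_{\tau(r)}$ are test functions. For $t_0\le r<S$ we have $Z_r<a\le1$, so \eqref{eq:adm} and \eqref{eq:super} give, with $\tau=\tau(r)$,
\begin{equation}\label{eq:drifts}
X_r\big((L-\partial_\tau)U_\tau-\tfrac12\kappa_rU_\tau^2\big)\le C_0a\,\psi(\tau),\qquad
X_r\big((L-\partial_\tau)g_\tau-\kappa_rU_\tau g_\tau\big)\le0.
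\end{equation}
The first inequality proves \eqref{eq:Nbound}. If $T\ge t$ and $Z_S<a$, then $S=t$ by continuity of $Z$. Since $Y_t\ge\psi(\eta)X_t(\{|x|>R\})$, we obtain \eqref{eq:Xi}.

Write $N=N^t$, and let $M$ and $M'$ be the local martingale parts of $Y$ and $Z$. By (MP),
\[
N_r=e^{-Y_{t_0}}\exp\big(-M_{r\wedge S}-\tfrac12\langle M\rangle_{r\wedge S}\big).
\]
This is a local martingale, and it is bounded by \eqref{eq:Nbound}. Hence it is a martingale, and $\E\,\Xi_t\le\E N_{t_0}\le1$. By polarisation, $d\langle M,M'\rangle_r=X_r(\kappa_rU_\tau g_\tau)\,dr$. Up to time $S$, integration by parts therefore gives
\[
d(N_rZ_r)=N_r\,X_r\big((L-\partial_\tau)g_\tau-\kappa_rU_\tau g_\tau\big)\,dr+N_r\,dM'_r+Z_r\,dN_r.
\]
By the second inequality in \eqref{eq:drifts}, the process $1_{\{Z_{t_0}<a\}}N_rZ_{r\wedge S}$ is a nonnegative local supermartingale. Its initial value is bounded, so it is a supermartingale. Consequently,
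\[
\E\,\Xi_t\ge\E\Big[1_{\{Z_{t_0}<a\}}N_t\Big(1-\frac{Z_S}a\Big)\Big]
\ge\E\Big[e^{-Y_{t_0}}\Big(1-\frac{Z_{t_0}}a\Big)^+\Big]
\ge1-\E\Big[1\wedge\Big(Y_{t_0}+\frac{Z_{t_0}}a\Big)\Big].
\]
Since $h\le\tau(t_0)\le1$, the last expectation is at most
\[
\varepsilon_R:=\E\Big[1\wedge X_{t_0}\big(\psi(h+\rho)+a^{-1}e^{2C_0}(h+\rho)^{-1/2}\big)\Big].
\]
The measure $X_{t_0}$ is finite and $\rho\to\infty$ pointwise as $R\to\infty$. Thus $\varepsilon_R\to0$ by dominated convergence.
\end{proof}

\section{Compactness of the support}

We now let the barrier blow up. If the profile is integrable, the bound \eqref{eq:Xi} is uniform in $\eta$, and we obtain the main result. The initial value need not have compact support.

\begin{thm}\label{thm:compact}
Assume \eqref{eq:L}, \eqref{eq:S} and \eqref{eq:KO}, and let $X$ be a solution to \eqref{eq:spde}. Then
\[
\Pp(\supp X_t\text{ is compact})=1\qquad\text{for every }t>0.
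\]
In particular, almost surely the support is compact at almost every time.
\end{thm}

\begin{proof}
Put $h=(t\wedge1)/2$ and $t_0=t-h$. Fix $K\ge1$ and $a\in(0,1]$. Let $T=T_K$, and let $\psi$ be the profile from Lemma \ref{lem:adm}(ii), which does not depend on $a$, $R$ or $\eta$. Put $\Lambda=C_0\int_0^1\psi(s)\,ds<\infty$. We use \eqref{eq:Xi} on $\{T_K\ge t\}$ and \eqref{eq:Nbound} on its complement to get
\[
1-\varepsilon_R\le\E\,\Xi_t\le e^{a\Lambda}\Big(\E\,e^{-\psi(\eta)X_t(\{|x|>R\})}+\Pp(T_K<t)\Big).
\]
As $\eta\downarrow0$, the expectation on the right tends to $\Pp(\supp X_t\subset[-R,R])$. Letting $R\to\infty$ next, we find that
\[
e^{-a\Lambda}\le\Pp(\supp X_t\text{ is compact})+\Pp(T_K<t).
\]
Now let $a\downarrow0$ and then $K\to\infty$. The last assertion follows from Fubini's theorem.
\end{proof}

For the profile $A/s$ the integral in \eqref{eq:Xi} diverges, but only logarithmically and with an arbitrarily small coefficient. This is enough for the classical second moment method.

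\begin{thm}\label{thm:exceptional}
Assume \eqref{eq:L}, \eqref{eq:S} and $b(0+)>0$, and let $X$ be a solution to \eqref{eq:spde}. Then almost surely the set
\[
\{t>0:\supp X_t\text{ is compact and nonempty}\}
\]
has Hausdorff dimension one in every nonempty open subinterval of $(0,\zeta)$.
\end{thm}

\begin{proof}
Let $J=[t_0+h,t_0+2h]$, with rational $t_0>0$ and $h\in(0,1/4]$, and let $K\in\mathbf N$. It suffices to prove that $H=\{t\in J:\supp X_t\text{ is bounded}\}$ has dimension one almost surely on $\{T_K\ge t_0+2h\}$.

Take $T=T_K$ and $\psi(s)=A/s$ from Lemma \ref{lem:adm}(i). Choose $a$ so small that $\lambda=C_0aA<1/2$. For $0<\eta\le h$ define a random measure on $J$ by
\[
m_\eta(dt)=h^{-1}\Xi_t\,dt.
\]
Let $t<t'$ belong to $J$. The variable $\Xi_t$ is $\mathcal F_t$-measurable and $\Xi_{t'}\le N^{t'}_{t'}$, so Lemma \ref{lem:comparison} gives
\begin{equation}\label{eq:second}
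\E[\Xi_t\Xi_{t'}]\le\E[\Xi_tN^{t'}_t]\le\Big(\frac{3h}{t'-t}\Big)^\lambda.
\end{equation}
Hence
\[
\E\,m_\eta(J)\ge1-\varepsilon_R,\qquad\E\,m_\eta(J)^2\le c(\lambda):=\frac{2\cdot3^\lambda}{(1-\lambda)(2-\lambda)},
\]
and by Chebyshev's inequality
\[
\Pp\big(m_\eta(J)<\tfrac12\big)\le4\,\E(m_\eta(J)-1)^2\le4(c(\lambda)-1)+8\varepsilon_R.
\]
Let $\mathcal E(m)=\iint|t-t'|^{2\lambda-1}m(dt)\,m(dt')$. By \eqref{eq:second}, $\E\,\mathcal E(m_\eta)$ is bounded uniformly in $\eta$. We can therefore fix $R$ and $C$ so large that, for every $\eta\le h$, the event
\[
\Omega_\eta=\{m_\eta(J)\ge\tfrac12,\ \mathcal E(m_\eta)\le C\}
\]
has probability at least $\pi(\lambda)=1-4(c(\lambda)-1)-\lambda$. The event $\Omega^\lambda=\limsup_n\Omega_{h/n}$ also has probability at least $\pi(\lambda)$.

Fix an outcome in $\Omega^\lambda$ with $T_K\ge t_0+2h$. Since $m_\eta(J)^2\le\mathcal E(m_\eta)$ and $\mathcal E$ is lower semicontinuous, the measures $m_\eta$ converge weakly, along some sequence $\eta\to0$, to a measure $m$ with $m(J)\ge1/2$ and $\mathcal E(m)\le C$. The set $O_k=\{t\in J:X_t(\{|x|>R\})>1/k\}$ is open in $J$, because $X$ is weakly continuous. By \eqref{eq:Xi},
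\[
m_\eta(O_k)\le\eta^{-\lambda}e^{-A/(k\eta)}\longrightarrow0\quad\text{as }\eta\downarrow0.
\]
Thus $m(O_k)=0$ for all $k$, and $m$ is carried by $H$. A set that carries a nonzero measure of finite $s$-energy has dimension at least $s$, see \cite[Chapter 8]{Ma}. So $\dim H\ge1-2\lambda$. Since $\pi(\lambda)\to1$ as $\lambda\downarrow0$, the event $\limsup_j\Omega^{1/j}$ has probability one, and the theorem follows.
\end{proof}

\begin{remark}
The last proof uses only (MP) and a lower bound on $\kappa$. A Dawson-Watanabe superprocess satisfies (MP) with constant $\kappa$, see \cite[Section II.5]{Pe2}. The conclusion therefore holds for the superprocess over any symmetric pure jump L\'evy process in $\R^d$. For stable motion this is the theorem of Hong and Mytnik \cite{HM2}.
\end{remark}

\section{Instantaneous propagation}

For the Laplacian, the support is compact at all times simultaneously. We now show that this never happens for \eqref{eq:spde}, and that the hypotheses of Theorems \ref{thm:compact} and \ref{thm:exceptional} are necessary.

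\begin{thm}\label{thm:full}
Assume \eqref{eq:L} and \eqref{eq:S}, and let $X$ be a solution to \eqref{eq:spde}.
\begin{enumerate}
\item[(i)] Almost surely, $\{t\in(0,\zeta):\supp X_t=\R\}$ is a dense $G_\delta$ subset of $(0,\zeta)$.
\item[(ii)] If \eqref{eq:KO} fails, then $\Pp(t<\zeta,\ \supp X_t\ne\R)=0$ for every $t>0$.
\item[(iii)] If $b(0+)=0$, then almost surely $\supp X_t=\R$ for all $t\in(0,\zeta)$.
\end{enumerate}
\end{thm}

The proof starts from a deterministic observation. For each bounded open interval with rational endpoints, choose $\xi\in C_c^2(\R)$ with $0\le\xi\le1$ that is positive exactly on this interval. Let $\mathcal D$ be the resulting countable family.

\begin{lemma}\label{lem:hole}
A nonzero finite measure $\mu$ on $\R$ has $\supp\mu\ne\R$ if and only if $\mu(\xi)=0$ and $\mu(L\xi)>0$ for some $\xi\in\mathcal D$.
\end{lemma}

\begin{proof}
Sufficiency is clear. By \eqref{eq:L} the measure $\nu$ is infinite, so its support contains points $\pm y_n\ne0$ with $y_n\to0$. The only nonempty closed set invariant under all these translations is $\R$. If $\supp\mu\ne\R$, there are thus $x\in\supp\mu$ and $y\in\supp\nu$ with $x+y\notin\supp\mu$. Choose $\xi\in\mathcal D$ that vanishes on $\supp\mu$ and is positive at $x+y$. On $\supp\mu$, the continuous function $L\xi$ equals $\int\xi(\cdot+y')\,\nu(dy')$. It is nonnegative there and positive at $x$, so $\mu(L\xi)>0$.
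\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Fix $\xi\in\mathcal D$. In this proof we put
\[
Y_r=X_r(\xi),\qquad D_r=X_r(L\xi),\qquad Q_r=\int\sigma(X_r(x))^2\xi(x)^2\,dx.
\]
The processes $Y$ and $D$ are continuous, $dY_r=D_r\,dr+dM_r$, and $d\langle M\rangle_r=Q_r\,dr$. By Lemma \ref{lem:hole}, the set of $t\in(0,\zeta)$ with $\supp X_t\ne\R$ is the union over $\xi\in\mathcal D$ of the sets
\[
F_\xi=\{t>0:Y_t=0,\ D_t>0\}.
\]

\textit{Step 1: proof of (i).} If $Y$ vanishes on an interval, then so does $Q$. Almost surely $M$ is constant on every such interval, and then $D=0$ on it. Hence the closed sets $\{t:Y_t=0,\ D_t\ge1/n\}$ have empty interior. Each $F_\xi$ is therefore a meagre $F_\sigma$ set, and Baire's theorem gives (i).

\textit{Step 2: proof of (ii).} Fix $K\in\mathbf N$ and let $b^*(z)=\sup_{z\le y\le K}b(y)$ for $0<z\le1$. This function is continuous, positive and nonincreasing. By \eqref{eq:S}, it is either bounded or equal to $b$ near zero. Since \eqref{eq:KO} fails, in both cases
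\begin{equation}\label{eq:div}
\int_0^1\frac{dz}{zb^*(z)}=\infty.
\end{equation}
Considering $y\ge z$ and $y<z$ separately, we get $\sigma(y)^2\le b^*(z)y+cz^{2\gamma}$ for $0\le y\le K$. Take $z=\lambda^{-1/\gamma}$ with $\lambda\ge1$. Whenever $X_r\le K$ on $\supp\xi$, it follows that
\begin{equation}\label{eq:Q}
\tfrac12\lambda^2Q_r\le f(\lambda)Y_r+c_1,\qquad f(\lambda)=\tfrac12\lambda^2b^*(\lambda^{-1/\gamma}),
\end{equation}
where $c_1$ depends only on $\sigma$ and $\xi$.

The number $\tau_0=\int_1^\infty du/f(u)$ is finite. Let $v:(0,\tau_0]\to[1,\infty)$ be the inverse of $\lambda\mapsto\int_\lambda^\infty du/f(u)$. Then $v'=-f(v)$, and by \eqref{eq:div}
\begin{equation}\label{eq:v}
\int_0^{\tau_0}v(s)\,ds=\int_1^\infty\frac{\lambda\,d\lambda}{f(\lambda)}=2\gamma\int_0^1\frac{dz}{zb^*(z)}=\infty.
\end{equation}
Take $t_0\in(0,t)$ and $\eta>0$ with $t-t_0\le\tau_0/2$ and $\eta\le\tau_0/2$. Put $\lambda_r=v(t+\eta-r)$ and
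\[
T=\inf\Big\{r\ge t_0:D_r\le1/K\ \text{ or }\ \max_{\supp\xi}X_r\ge K\Big\}.
\]
By It\^o's formula, the drift of
\[
E_r=\exp\Big(-\lambda_rY_r+\int_{t_0}^r(\lambda_q/K-c_1)\,dq\Big)
\]
is $E_r\big(-f(\lambda_r)Y_r-\lambda_rD_r+\tfrac12\lambda_r^2Q_r+\lambda_r/K-c_1\big)$. By \eqref{eq:Q} it is nonpositive for $r<T$. Thus $E_{r\wedge T}$, $t_0\le r\le t$, is a nonnegative supermartingale with $E_{t_0}\le1$, and
\[
\Pp(Y_t=0,\ T\ge t)\le\exp\Big(c_1(t-t_0)-\frac1K\int_\eta^{t-t_0+\eta}v(s)\,ds\Big).
\]
The right-hand side tends to zero as $\eta\downarrow0$, by \eqref{eq:v}. If $D_t>0$, then by continuity $T\ge t$ for some $K$ and all rational $t_0<t$ close enough to $t$. Hence $\Pp(t\in F_\xi)=0$, which proves (ii).

\textit{Step 3: proof of (iii).} We use the argument by which a Bessel process of dimension at least two avoids zero. The function $b$ is now continuous on $[0,\infty)$, so $\Gamma_r=\max_x\xi(x)b(X_r(x))$ is continuous in $r$. We have $Q_r\le\Gamma_rY_r$, and $\Gamma_r=0$ whenever $Y_r=0$. For rational $t_0$, let $S$ be the first zero of $Y$ after $t_0$. On $\{Y_{t_0}>0\}$ and for $t_0\le r<S$, It\^o's formula gives
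\begin{equation}\label{eq:log}
\log Y_r\ge\log Y_{t_0}+\int_{t_0}^r\frac{D_q-\Gamma_q/2}{Y_q}\,dq+\int_{t_0}^r\frac{dM_q}{Y_q}.
\end{equation}
The last integral is a time-changed Brownian motion, so almost surely it does not tend to $-\infty$ as $r\uparrow S$. We discard the corresponding null sets for all rational $t_0$.

Suppose that $t\in F_\xi$. Then $D>\Gamma/2\ge0$ on an interval around $t$. By Step 1, this interval contains a rational $t_0<t$ with $Y_{t_0}>0$. For this $t_0$ we have $S\le t$, the first integral in \eqref{eq:log} is nonnegative, and $\log Y_r\to-\infty$ as $r\uparrow S$. This is a contradiction, so $F_\xi$ is empty.
\end{proof}

The same arguments apply on the lattice. For symmetric walks, they extend the compact support theorem of \cite{HO} from almost every time to every fixed time, and from H\"older exponents below $1/2$ to the exact condition on $\sigma$.

\begin{corollary}
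Let $\nu$ be a finite symmetric measure on $\Z^d\setminus\{0\}$ whose support generates $\Z^d$, and assume \eqref{eq:S}. Let $X$ be a nonnegative solution, with continuous paths in $\ell^1(\Z^d)$, to
\[
dX_t(i)=LX_t(i)\,dt+\sigma(X_t(i))\,dW_t(i),\qquad i\in\Z^d,
\]
where the $W(i)$ are independent Brownian motions. Then Theorems \ref{thm:compact}, \ref{thm:exceptional} and \ref{thm:full} hold for $X$, with $\Z^d$ in place of $\R$ and without \eqref{eq:L}.
\end{corollary}

\begin{proof}
The measures $\sum_iX_t(i)\delta_i$ satisfy (MP) with $\kappa_t(i)=b(X_t(i))$. For compactly supported test functions this is It\^o's formula. For $\xi=1$ it follows as at the end of the proof of Lemma \ref{lem:basic}, since $\sup_{t\le t_1}X_t(1-\chi_n)\to0$ by Dini's theorem. Define $T_K$ with the supremum norm. In Lemma \ref{lem:adm}, the bound $X_r(g_\tau)\le1$ now gives $z\le s^{1/2}$ directly. The rest of Sections 3 and 4 is unchanged.

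For Theorem \ref{thm:full}, let $\mathcal D$ consist of one function for each site, equal on $\Z^d$ to the indicator of that site. Lemma \ref{lem:hole} holds because $\supp\nu$ is symmetric and generates $\Z^d$. Steps 1 to 3 then apply with sums in place of integrals in $x$.
\end{proof}

\begin{remark}
Monotonicity of $b$ was used only to compare $b$ with its envelopes $b_*$ and $b^*$. Without it, the proof of Theorem \ref{thm:compact} works whenever $\int_0^1dz/(zb_*(z))<\infty$, that of Theorem \ref{thm:exceptional} whenever $\liminf_{z\downarrow0}b(z)>0$, and that of Theorem \ref{thm:full}(ii) under \eqref{eq:div}. When \eqref{eq:KO} holds, the times of full support form a dense Lebesgue null subset of $(0,\zeta)$. We do not determine its Hausdorff dimension.
\end{remark}

\end{document}
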